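\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{reMain}{Theorem \ref{thm:main}}
\newtheorem*{reLocal}{Theorem \ref{thm:local}}
\newtheorem*{reFaces}{Theorem \ref{thm:faces}}
\newtheorem*{reQuad}{Theorem \ref{thm:quadratic}}
\newtheorem*{reComp}{Theorem \ref{thm:complements}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\meet}{\land}
\newcommand{\join}{\lor}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\Str}{Str}

\title{A Sauer--Shelah--Perles Lemma for Lattices\\ with Vanishing M\"obius Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

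\begin{abstract}
Cambie, Chornomaz, Dvir, Filmus and Moran conjectured that every finite relatively complemented lattice satisfies the Sauer--Shelah--Perles lemma, and proved this when the M\"obius function vanishes on no proper interval. We prove it when any number of intervals vanish, provided that their bottoms are distinct, or that their tops can be listed with none below the join of the earlier ones. This settles the conjecture for ranked lattices of rank at most four, for face lattices of polytopal complexes, and, with a further argument, for duals of face lattices of simplicial complexes. The full conjecture remains open, but we prove a quadratic relaxation of it for all relatively complemented lattices.
\end{abstract}

\section{Introduction} \label{sec:introduction}

A family $F$ of sets \emph{shatters} a set $S$ if every subset of $S$ has the form $A \cap S$ with $A \in F$. The size of a largest shattered set is the VC dimension of $F$. The Sauer--Shelah--Perles lemma~\cite{VC71,Sauer72,Shelah72} bounds the size of a family in terms of its VC dimension. In the sharper form given by Pajor~\cite{Pajor85}, it reads
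\begin{equation} \label{eq:ssp}
 |F| \leq |\Str(F)|,
\end{equation}
where $\Str(F)$ is the collection of shattered sets. This paper concerns the lattices which can replace the Boolean lattice in this inequality. All lattices are finite, with least element $0$ and greatest element $e$.

\paragraph{Shattering in lattices.}
A subset $F$ of a lattice $L$ \emph{shatters} $z \in L$ if every $y \leq z$ equals $f \meet z$ for some $f \in F$. The lattice is \emph{SSP} if \eqref{eq:ssp} holds for all $F \subseteq L$. The \emph{VC dimension} of a non-empty family is the largest height of an element of $\Str(F)$; in a ranked lattice, height is the same as rank.

The basic sufficient condition involves the M\"obius function $\mu$. Let us say that an interval $[y,z]$ \emph{vanishes} if $\mu(y,z) = 0$, and call $y$ its \emph{bottom} and $z$ its \emph{top}.

\begin{theorem}[Babai and Frankl~\cite{BF92}; see {\cite[Theorem 1.2]{CCDFM20}}] \label{thm:BF}
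A lattice without vanishing intervals is SSP.
\end{theorem}

\subsection{Towards the SSP=RC conjecture}

A lattice is \emph{relatively complemented} (RC) if each of its intervals is complemented. Cambie, Chornomaz, Dvir, Filmus and Moran~\cite{CCDFM20} showed that SSP lattices are RC, and proposed the converse.

\begin{conj}[\cite{CCDFM20}] \label{conj:main}
Every RC lattice is SSP.
\end{conj}

They proved the conjecture when no interval other than $[0,e]$ vanishes \cite[Theorem 1.5]{CCDFM20}, and showed that products of SSP lattices are SSP. To our knowledge, no further classes of SSP lattices have been established. A second line of work restricts the family instead of the lattice: in an RC lattice, \eqref{eq:ssp} holds if $L \setminus \Str(F)$ has one minimal element \cite[Theorem 1.7]{CCDFM20}, and Chornomaz~\cite{Chornomaz22} raised one to three.\footnote{Our account of \cite{Chornomaz22} relies on its abstract. The results below place no bound on the number of minimal elements; they do not subsume the theorem of Chornomaz.}

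Our main theorem allows arbitrarily many vanishing intervals. Call a subset of $L$ \emph{triangular} if it can be listed as $z_1,\ldots,z_k$ so that
\[
 z_i \not\leq z_1 \join \cdots \join z_{i-1} \qquad \text{for } 2 \leq i \leq k.
\]
Chains are triangular, and so are sets with at most two elements.

\begin{theorem} \label{thm:main}
An RC lattice is SSP if either of the following holds:
\begin{enumerate}
\item[(a)] no two vanishing intervals have the same bottom;
\item[(b)] the tops of the vanishing intervals form a triangular set.
\end{enumerate}
\end{theorem}

Each part contains both Theorem~\ref{thm:BF} and \cite[Theorem 1.5]{CCDFM20}. Section~\ref{sec:examples} shows that each part covers lattices which cannot be reached from those results by taking products.

For families of small VC dimension, only short intervals matter.

\begin{theorem} \label{thm:local}
Let $L$ be an RC lattice in which the tops of the vanishing intervals of length at most $d+1$ form a triangular set. Then \eqref{eq:ssp} holds for every family of VC dimension at most $d$.
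\end{theorem}

This gives results with no hypothesis on the M\"obius function.

\begin{corollary} \label{cor:small}
Let $L$ be an RC lattice.
\begin{enumerate}
\item[(a)] Inequality \eqref{eq:ssp} holds for all families of VC dimension at most $1$, and if $L$ is ranked, for all families of VC dimension at most $2$.
\item[(b)] If $L$ has length at most $3$, or is ranked of rank at most $4$, then $L$ is SSP.
\end{enumerate}
\end{corollary}

The two basic examples of SSP lattices with a vanishing interval in \cite[Figures 1 and 2]{CCDFM20} are face lattices of simplicial complexes. We settle the conjecture for this entire class, and for the dual class, in which many vanishing intervals may share a bottom.

\begin{theorem} \label{thm:faces}
Conjecture~\ref{conj:main} holds for face lattices of polytopal complexes, and for duals of face lattices of simplicial complexes.
\end{theorem}

We do not prove Conjecture~\ref{conj:main} in general. It asserts that $|L \setminus \Str(F)| \leq |L \setminus F|$, and we prove the following weaker bound for all RC lattices and all non-empty families.

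\begin{theorem} \label{thm:quadratic}
If $F$ is a family of VC dimension $d$ in an RC lattice $L$, then
\[
 |L \setminus \Str(F)| \leq 2^{d+1}\, |L \setminus F|^2 .
\]
\end{theorem}

No bound of this kind holds for general lattices: in a long chain, $L \setminus \{0\}$ shatters only $0$. Theorem~\ref{thm:quadratic} rests on an inequality which is tight for Boolean lattices.

\begin{theorem} \label{thm:complements}
Let $L$ be an RC lattice of length $n$, and let $\kappa(x)$ be the number of complements of $x$. Then $\sum_{x \in L} 1/\kappa(x) \leq 2^n$.
\end{theorem}

\paragraph{On the proof.}
We start from the linear algebra of Babai and Frankl, as presented in \cite[Section 3]{CCDFM20}. Every element $z$ which is not shattered gives a function vanishing on $F$. If no interval vanishes, this function has leading term $z$, so these functions are linearly independent. A vanishing interval can destroy the leading term. The new step, Lemma~\ref{lem:key}, shows that in an RC lattice a suitably chosen function remains independent of the functions which kept their leading terms, and also of all functions coming from any one lower interval that avoids $z$. The use of relative complements to pass from an unshattered element to a larger one comes from the proof of \cite[Theorem 1.7]{CCDFM20}. Theorems~\ref{thm:quadratic} and~\ref{thm:complements} are proved by weighted double counting, in the spirit of the counting proofs of the de~Bruijn--Erd\H{o}s theorem~\cite{dBE48}.

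\section{Preliminaries} \label{sec:preliminaries}

\paragraph{Lattices.}
The \emph{length} $\ell(y,z)$ of an interval $[y,z]$ is the largest $k$ for which there is a chain $y = w_0 < \cdots < w_k = z$. The \emph{height} of $z$ is $\ell(0,z)$, and the length of $L$ is $\ell(0,e)$. A lattice is \emph{ranked} if all its maximal chains have the same length. A \emph{coatom} is a maximal element of $L \setminus \{e\}$. The \emph{dual} of $L$ is obtained by reversing the order.

\paragraph{M\"obius function.}
For $y \leq z$, the numbers $\mu(y,z)$ are determined by
\begin{equation} \label{eq:mobius}
 \sum_{y \leq w \leq z} \mu(y,w) = \ind{y = z}.
\end{equation}

\paragraph{Relatively complemented lattices.}
A \emph{complement} of $x$ in $[y,z]$ is an element $c$ with $c \meet x = y$ and $c \join x = z$. Intervals and duals of RC lattices are RC. An RC lattice has no interval with exactly three elements, and by a theorem of Bj\"orner~\cite{Bjorner81} this property characterizes finite RC lattices.

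\begin{lemma} \label{lem:short}
In an RC lattice, no interval of length at most $2$ vanishes. In a ranked RC lattice, no interval of length at most $3$ vanishes.
\end{lemma}
\begin{proof}
Intervals of length $0$, $1$, $2$ have M\"obius value $1$, $-1$, $k-1$ respectively, where $k \geq 2$ is the number of interior elements. For a ranked interval of length $3$, consider the comparability graph of its interior. If it has $p$ vertices and $q$ edges, then \eqref{eq:mobius} gives the value $p - q - 1$. There are no three-element intervals, so all degrees are at least $2$. Hence $q \geq p$, and the value is negative.
\end{proof}

\paragraph{Face lattices.}
The \emph{face lattice} of a finite polytopal complex consists of its faces, including the empty face, ordered by inclusion, together with an additional greatest element $e$. Every interval whose top is not $e$ is the lattice of faces of a polytope, and has M\"obius value $\pm 1$ by Euler's relation \cite[Section 3.8]{Stanley12}.

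For a simplicial complex these intervals are Boolean. The face lattice is then RC if and only if the complex has no \emph{free face}, that is, no face properly contained in exactly one other face. By \eqref{eq:mobius}, $\mu(\sigma,e)$ is the reduced Euler characteristic of the link of $\sigma$.

\section{VC theory with vanishing intervals} \label{sec:vanishing}

\subsection{Definitions}

Fix a lattice $L$ and a family $F \subseteq L$.

\begin{definition}[Gaps]
A \emph{gap} of $z \in L$ is an element $y \leq z$ such that $f \meet z \neq y$ for all $f \in F$. Thus $z$ is shattered exactly when it has no gap. An element $z \notin \Str(F)$ is \emph{regular} if $\mu(y,z) \neq 0$ for some gap $y$ of $z$, and \emph{singular} otherwise.
\end{definition}

Gaps propagate upwards, and in an RC lattice they do so without the interval getting longer.

\begin{lemma} \label{lem:gaps}
Let $x \leq z$, and let $y$ be a gap of $x$.
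\begin{enumerate}
\item[(a)] Every $u \leq z$ with $u \meet x = y$ is a gap of $z$.
\item[(b)] If $L$ is RC, then $z$ has a gap $u \geq y$ with $\ell(u,z) \leq \ell(y,x)$, and with $u > y$ if $x < z$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $f \meet z = u$ then $f \meet x = u \meet x = y$. This proves (a).

For (b), let $u$ be maximal subject to $u \leq z$ and $u \meet x = y$. We claim that the monotone map $v \mapsto v \meet x$ from $[u,z]$ to $[y,x]$ is strictly monotone. Suppose that $u \leq v < v' \leq z$ and $v \meet x = v' \meet x$. A complement $c$ of $v$ in $[u,v']$ satisfies $c > u$ and
\[
 c \meet x = c \meet v' \meet x = c \meet v \meet x = u \meet x = y,
\]
contrary to the choice of $u$. This proves the claim, and hence $\ell(u,z) \leq \ell(y,x)$. If $x < z$ then $u \neq y$, since otherwise $x$ and $z$ would be two comparable elements of $[u,z]$ with the same image.
\end{proof}

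We work with real-valued functions on $L$. For $w \in L$ and $y \leq z$, put
\[
 \chi_w(u) = \ind{u \geq w}, \qquad \rho_{y,z}(u) = \ind{u \meet z = y}.
\]
The matrix $(\chi_w(u))$ is unitriangular with respect to a linear extension of $L$, so the $\chi_w$ form a basis. We call $w$ a \emph{term} of a function if $\chi_w$ has a non-zero coefficient in its expansion. Evaluating at $u$ and using \eqref{eq:mobius} shows that
\begin{equation} \label{eq:rho}
 \rho_{y,z} = \sum_{y \leq w \leq z} \mu(y,w)\, \chi_w .
\end{equation}

Let $V_m$ be the span of $\{\chi_w : w \leq m\}$. Then $V_m \cap V_z = V_{m \meet z}$. Comparing dimensions shows that $V_m$ is the space of all functions whose value at $u$ depends only on $u \meet m$. Let $I$ be the space of functions vanishing on $F$, and put $I_m = I \cap V_m$. The functions $\rho_{y,m}$, with $y$ ranging over the gaps of $m$, form a basis of $I_m$. Since $\dim I = |L \setminus F|$, inequality \eqref{eq:ssp} is equivalent to
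\[
 \dim I \geq |L \setminus \Str(F)| .
\]

For each regular $t$, fix a gap $y_t$ with $\mu(y_t,t) \neq 0$, and put $r_t = \rho_{y_t,t} \in I_t$. By \eqref{eq:rho}, $t$ is the greatest term of $r_t$. Consequently:
\begin{equation} \label{eq:lead}
 \text{if $a_t \neq 0$ for all $t \in T$, then every maximal element of $T$ is a term of $\textstyle\sum_{t \in T} a_t r_t$.}
\end{equation}
In particular the $r_t$ are linearly independent, which proves Theorem~\ref{thm:BF}. Let $R$ denote their span.

\subsection{Proof of Theorem~\ref{thm:main}}

The following lemma supplies a new function for a singular element.

\begin{lemma} \label{lem:key}
Let $L$ be RC, let $z$ be singular, and let $m \in L$ satisfy $z \not\leq m$. Then $I_z \not\subseteq I_m + R$.
\end{lemma}
\begin{proof}
Put $x = m \meet z$, so that $x < z$. Among the gaps of $z$, choose $y$ so that $w = y \meet x$ is maximal, and subject to this, so that $y$ is maximal. Then $y$ is a maximal gap of $z$. By Lemma~\ref{lem:gaps}(b),
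\begin{equation} \label{eq:nogap}
 \text{$y$ is not a gap of any $c$ with $y \leq c < z$.}
\end{equation}
We show that $\rho_{y,z} \notin I_m + R$. Suppose otherwise. Since $r_t \in I_m$ for regular $t \leq m$, we can write
\begin{equation} \label{eq:dependency}
 \rho_{y,z} = g + \sum_{t \in T} a_t r_t ,
\end{equation}
where $g \in I_m$, every $t \in T$ is regular with $t \not\leq m$, and all $a_t$ are non-zero.

By \eqref{eq:lead}, a maximal element of $T$ is a term of the right-hand side. So it lies in $[y,z]$ by \eqref{eq:rho}, and it differs from $z$ because $z$ is singular. Therefore each $t \in T$ lies below some $c_t$ with $y \leq c_t < z$. This has two consequences. First, $g \in V_m \cap V_z = V_x$, and in particular $g(y) = g(w)$. Second, by Lemma~\ref{lem:gaps}(a),
\begin{equation} \label{eq:test}
 \text{if $t \in T$, $u \leq y$ and $r_t(u) \neq 0$, then $u$ is a gap of $c_t$.}
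\end{equation}

Evaluate \eqref{eq:dependency} at $y$. By \eqref{eq:nogap} and \eqref{eq:test} the sum contributes nothing, so $g(w) = g(y) = 1$. As $g \in V_x$ vanishes on $F$, it follows that $w$ is a gap of $x$. By Lemma~\ref{lem:gaps}(a), $y$ is then a gap of $y \join x$, and \eqref{eq:nogap} forces $y \join x = z$. In particular $y \not\leq x$, and so $w < y$.

Now evaluate \eqref{eq:dependency} at $w$. The left-hand side is $0$ and $g(w) = 1$, so $r_t(w) \neq 0$ for some $t \in T$. By \eqref{eq:test}, $w$ is a gap of $c = c_t$. Since $y \leq c < z = y \join x$, we have $x \not\leq c$, and hence $w \leq c \meet x < x$. Let $v$ be a complement of $c \meet x$ in $[w,x]$. Then $v > w$ and $v \meet c = v \meet x \meet c = w$. By Lemma~\ref{lem:gaps}(a), $v$ is a gap of $z$. But $v \meet x = v > w$, which contradicts the choice of $y$.
\end{proof}

Iterating the lemma gives a bound for every family, from which both parts of the main theorem follow.

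\begin{theorem} \label{thm:family}
Let $L$ be an RC lattice, let $F \subseteq L$, and let $S$ be the set of singular elements. Let $Z_1,\ldots,Z_k$ be non-empty triangular subsets of $S$, where $k \geq 0$, and suppose that no two of the elements $m_j = \bigvee Z_j$ have a common gap. Then
\[
 |\Str(F)| \geq |F| - |S \setminus (Z_1 \cup \cdots \cup Z_k)| .
\]
In particular, \eqref{eq:ssp} holds whenever $S$ is triangular.
\end{theorem}
\begin{proof}
Fix $j$, and list $Z_j$ as $z_1,\ldots,z_s$ in triangular order. Apply Lemma~\ref{lem:key} to $z_i$ and $m = z_1 \join \cdots \join z_{i-1}$. (For $i = 1$ take $m = 0$; the element $0$ is never singular.) We obtain $g_i \in I_{z_i}$ outside the span of $R$ and $g_1,\ldots,g_{i-1}$. Hence
\[
 \dim I_{m_j} \geq |Z_j| + |\{t \leq m_j : t \text{ is regular}\}| .
\]

The sum of the spaces $I_{m_j}$ is direct. Indeed, the basis function $\rho_{y,m_j}$ has least term $y$. By hypothesis these least terms are all distinct, and functions with distinct least terms are linearly independent.

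Finally, by \eqref{eq:lead}, the functions $r_t$ with $t$ below none of the $m_j$ are linearly independent modulo $\sum_j I_{m_j}$. Adding up,
\[
 |L \setminus F| = \dim I \geq |\{t : t \text{ is regular}\}| + \sum_j |Z_j| \geq |L \setminus \Str(F)| - |S \setminus (Z_1 \cup \cdots \cup Z_k)| . \qedhere
\]
\end{proof}

\begin{reMain}
An RC lattice is SSP if (a) no two vanishing intervals have the same bottom, or (b) the tops of the vanishing intervals form a triangular set.
\end{reMain}
\begin{proof}
Let $F \subseteq L$. If $y$ is a gap of a singular element $z$, then $[y,z]$ vanishes. In case (a), distinct singular elements therefore have no common gap, and we apply Theorem~\ref{thm:family} to the partition of $S$ into singletons. In case (b), $S$ is a subset of a triangular set, and so is triangular.
\end{proof}

\subsection{Some corollaries}

The bound on lengths in Lemma~\ref{lem:gaps} ties singular elements to the VC dimension.

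\begin{lemma} \label{lem:local}
If $F$ has VC dimension $d$ in an RC lattice, then every $z \notin \Str(F)$ has a gap $u$ with $\ell(u,z) \leq d+1$.
\end{lemma}
\begin{proof}
Let $x \leq z$ be minimal outside $\Str(F)$. All elements strictly below $x$ have height at most $d$, so $\ell(0,x) \leq d+1$. Apply Lemma~\ref{lem:gaps}(b) to any gap of $x$.
\end{proof}

\begin{reLocal}
Let $L$ be an RC lattice in which the tops of the vanishing intervals of length at most $d+1$ form a triangular set. Then \eqref{eq:ssp} holds for every family of VC dimension at most $d$.
\end{reLocal}
\begin{proof}
By Lemma~\ref{lem:local}, every singular element is the top of a vanishing interval of length at most $d+1$. So $S$ is triangular, and Theorem~\ref{thm:family} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
Part (a) follows from Theorem~\ref{thm:local} and Lemma~\ref{lem:short}. In part (b), Lemma~\ref{lem:short} shows that only $[0,e]$ can vanish, so Theorem~\ref{thm:main} applies. (Given Lemma~\ref{lem:short}, part (b) also follows from \cite[Theorem 1.5]{CCDFM20}.)
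\end{proof}

\subsection{Examples} \label{sec:examples}

Let $P$ be a triangulation of the real projective plane. It has no free faces, and its reduced Euler characteristic is zero.

For part (b) of Theorem~\ref{thm:main}, take the simplicial join of $P$ with any simplicial complex $K$ without free faces. Its face lattice is RC, and every vanishing interval has top $e$. Reduced Euler characteristics multiply under joins up to sign, so $[\sigma,e]$ vanishes for every face $\sigma$ of $K$.

For part (a), let $K$ consist of the suspension of $P$, with apexes $y,y'$, and one isolated vertex. Only the links of $y$ and $y'$ in $K$ have reduced Euler characteristic zero. Form the suspension of $K$, and attach a hollow triangle at each of $y,y'$, using new vertices. Take $k \geq 3$ disjoint copies of the result. To the face lattice of their union, add for each $i$ a coatom $z_i$ lying above exactly the faces of the $i$th copy of $K$. Since these copies are disjoint induced subcomplexes, we get a lattice, and it has no three-element interval. The vanishing intervals with top other than $e$ are $[y_i,z_i]$ and $[y'_i,z_i]$, while $\mu(y_i,e) = \mu(y'_i,e) = 2$. So (a) holds. Condition (b) fails, because $z_i \join z_j = e$ for $i \neq j$.

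None of these lattices is a non-trivial product. Indeed, if a product has a vanishing interval then so does a factor, say $[y,z]$ in the first one. For an atom $a$ of the second factor, $[(y,0),(z,0)]$ and $[(y,0),(z,a)]$ are then vanishing intervals with the same bottom and different tops. This happens in neither example.

\section{Further results towards the SSP=RC conjecture}

\subsection{Proof of Theorem~\ref{thm:faces}}

In the dual of the face lattice of a simplicial complex, all vanishing intervals have bottom $0$, so Theorem~\ref{thm:main} need not apply. We treat such lattices by restoring the missing leading terms modulo the functions coming from a coatom.

\begin{lemma} \label{lem:dual}
Let $L$ be an RC lattice in which $[w,e]$ is Boolean for every $w > 0$. Then $L$ is SSP.
\end{lemma}
\begin{proof}
We use induction on $|L|$. Let $F \subseteq L$. If no element other than $e$ is singular, then Theorem~\ref{thm:family} applies. Otherwise, choose a coatom $h$ above a singular element. Since $\mu(y,z) \neq 0$ whenever $y > 0$, the only gap of a singular element is $0$. By Lemma~\ref{lem:gaps}(a), $0$ is a gap of $h$.

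The lattice $[0,h]$ satisfies the hypothesis, and in it the family $F_h = \{f \meet h : f \in F\}$ shatters exactly $\Str(F) \cap [0,h]$. By induction,
\[
 \dim I_h = |[0,h] \setminus F_h| \geq |[0,h] \setminus \Str(F)| .
\]
It now suffices to find, for each $t \notin \Str(F)$ with $t \not\leq h$, a function $s_t \in I$ which is congruent modulo $V_h$ to a function with greatest term $t$. Such functions are linearly independent modulo $V_h$, and so they give $\dim I \geq |L \setminus \Str(F)|$.

For regular $t$ take $s_t = r_t$. For singular $t$, let $v$ be a complement of $t \meet h$ in $[0,t]$. Then $v \not\leq h$. In particular $v > 0$, so $\rho_{v,t}$ has greatest term $t$.

Suppose that $f \in F$ satisfies $f \meet t = v$, and put $w = f \meet h$. We claim that $f$ is the only member of $F$ whose meet with $h$ is $w$. We have $w > 0$, since $0$ is a gap of $h$. Thus $h$ is a coatom of the Boolean lattice $[w,e]$, and exactly two elements meet $h$ in $w$. As $f \not\leq h$, these are $f$ and $w$. But $w \meet t = v \meet h = 0$ is a gap of $t$, so $w \notin F$. This proves the claim.

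Let $g \in V_h$ be the indicator function of those $u$ for which $u \meet h = f \meet h$ for some $f \in F$ with $f \meet t = v$. By the claim, $g$ agrees with $\rho_{v,t}$ on $F$. So we can take $s_t = \rho_{v,t} - g$.
\end{proof}

\begin{reFaces}
Conjecture~\ref{conj:main} holds for face lattices of polytopal complexes, and for duals of face lattices of simplicial complexes.
\end{reFaces}
\begin{proof}
In the first case every vanishing interval has top $e$, and Theorem~\ref{thm:main}(b) applies. The second case is covered by Lemma~\ref{lem:dual}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:complements}}

Let $L$ be RC. For $y \leq x \leq z$, let $\kappa(y,x,z) \geq 1$ be the number of complements of $x$ in $[y,z]$, and put
\[
 \Phi(y,z) = \sum_{y \leq x \leq z} \frac{1}{\kappa(y,x,z)} .
\]
Extending an interval downwards cannot decrease the number of complements:

\begin{lemma} \label{lem:monotone}
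If $c \leq y \leq j$, then $\kappa(c,j,e) \geq \kappa(y,j,e)$.
\end{lemma}
\begin{proof}
For each complement $b'$ of $j$ in $[y,e]$, choose a complement $b$ of $y$ in $[c,b']$. Then $b \meet j = b \meet b' \meet j = b \meet y = c$ and $b \join j = b \join y \join j = b' \join j = e$. The assignment is injective because $b' = b \join y$.
\end{proof}

\begin{reComp}
Let $L$ be an RC lattice of length $n$, and let $\kappa(x)$ be the number of complements of $x$. Then $\sum_{x \in L} 1/\kappa(x) \leq 2^n$.
\end{reComp}
\begin{proof}
We use induction on $n$, the case $n = 0$ being trivial. Let $n \geq 1$, and write $\Phi = \Phi(0,e)$. For $m \leq x \leq j$, put $\omega_{m,j}(x) = \kappa(0,m,x)\,\kappa(x,j,e)$.

Fix $m \leq x \leq j$. Consider the triples $(x',c,b)$ in which $x'$ is a complement of $x$ in $[m,j]$, $c$ is a complement of $m$ in $[0,x']$, and $b$ is a complement of $j$ in $[c,e]$. In such a triple, $b$ is a complement of $x$ in $L$. Indeed,
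\[
 b \meet x = b \meet j \meet x = c \meet x = c \meet x' \meet x = c \meet m = 0,
\]
while $b \join x \geq c \join m = x'$ gives $b \join x \geq b \join j = e$. Moreover, $b$ determines the triple, through $c = b \meet j$ and $x' = c \join m$. By Lemma~\ref{lem:monotone}, each $x'$ occurs in at least $\omega_{m,j}(x')$ triples. Hence
\begin{equation} \label{eq:fiber}
 \sum_{x' \colon x \meet x' = m,\ x \join x' = j} \omega_{m,j}(x') \leq \kappa(x).
\end{equation}

For $x,x' \in L$, define $\theta(x,x') = \omega_{m,j}(x')/\omega_{m,j}(x)$, where $m = x \meet x'$ and $j = x \join x'$. Dividing \eqref{eq:fiber} by $\omega_{m,j}(x)$ and summing over $m$ and $j$ gives
\[
 \sum_{x' \in L} \theta(x,x') \leq \kappa(x)\,\Phi(0,x)\,\Phi(x,e).
\]
Since $\theta(x,x')\,\theta(x',x) = 1$, the inequality of arithmetic and geometric means gives
\[
 \frac{2}{\kappa(x)\kappa(x')} \leq \frac{\theta(x,x')}{\kappa(x)^2} + \frac{\theta(x',x)}{\kappa(x')^2} .
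\]
Summing over all ordered pairs, we obtain
\[
 \Phi^2 \leq \sum_{x,x' \in L} \frac{\theta(x,x')}{\kappa(x)^2} \leq \sum_{x \in L} \frac{\Phi(0,x)\,\Phi(x,e)}{\kappa(x)} .
\]
The elements $0$ and $e$ have one complement each, and each contributes $\Phi$ to the last sum. For every other $x$, induction gives $\Phi(0,x)\Phi(x,e) \leq 2^{\ell(0,x) + \ell(x,e)} \leq 2^n$. Thus $\Phi^2 \leq 2\Phi + 2^n(\Phi - 2)$, that is, $(\Phi - 2)(\Phi - 2^n) \leq 0$. As $2 \leq 2^n$, this implies $\Phi \leq 2^n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quadratic}}

The same symmetrization shows that among many elements of small height, one is disjoint from many elements of the lattice.

\begin{lemma} \label{lem:disjoint}
Let $A$ be a non-empty set of elements of height at most $k$ in an RC lattice, and put $\delta(x) = |\{c : c \meet x = 0\}|$. Then $|A| \leq 2^k \delta(x)$ for some $x \in A$.
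\end{lemma}
\begin{proof}
Fix $x \in A$ and $m \leq x$. If $x \meet x' = m$ and $c$ is a complement of $m$ in $[0,x']$, then $c \meet x = 0$ and $x' = c \join m$. Hence
\[
 \sum_{x' \colon x \meet x' = m} \kappa(0,m,x') \leq \delta(x).
\]
Put $\eta(x,x') = \kappa(0,x \meet x',x')/\kappa(0,x \meet x',x)$. Dividing by $\kappa(0,m,x)$, summing over $m$, and applying Theorem~\ref{thm:complements} to $[0,x]$, we get $\sum_{x'} \eta(x,x') \leq 2^k \delta(x)$. Since $\eta(x,x') + \eta(x',x) \geq 2$,
\[
 |A|^2 \leq \sum_{x,x' \in A} \eta(x,x') \leq 2^k \sum_{x \in A} \delta(x). \qedhere
\]
\end{proof}

\begin{reQuad}
If $F$ is a family of VC dimension $d$ in an RC lattice $L$, then $|L \setminus \Str(F)| \leq 2^{d+1} |L \setminus F|^2$.
\end{reQuad}
\begin{proof}
Let $A_u$ be the set of all $z$ which have $u$ as a gap and satisfy $\ell(u,z) \leq d+1$. A gap never belongs to $F$, so by Lemma~\ref{lem:local} the sets $A_u$ with $u \in L \setminus F$ cover $L \setminus \Str(F)$. If $z \in A_u$, then every $c$ with $c \meet z = u$ lies outside $F$. Lemma~\ref{lem:disjoint}, applied in $[u,e]$, therefore gives $|A_u| \leq 2^{d+1} |L \setminus F|$. Summing over $u$ completes the proof.
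\end{proof}

\section{Conclusion and open problems} \label{sec:conclusion}

By Theorem~\ref{thm:family}, a counterexample to Conjecture~\ref{conj:main} must have at least three singular elements, two of which share a gap. We close with two directions for further work.

\emph{Singular elements with a common gap.}
In Lemma~\ref{lem:key}, the space $I_m$ cannot be replaced by an arbitrary sum of such spaces. Take the face lattice of the boundary of the octahedron, and add one new atom below each of the four pairs of opposite triangles. The result is an RC lattice of length $4$. Let $F$ consist of the eight triangles. Each triangle $z$ has $0$ as its only gap, and $\mu(0,z) = 0$. Sign the triangles so that neighbors get opposite signs. Then opposite triangles get opposite signs as well, and by \eqref{eq:rho} the signed sum of the eight functions $\rho_{0,z}$ is zero. This family satisfies \eqref{eq:ssp}, but one cannot prove this by choosing linearly independent functions, one from each non-zero space $I_z$.

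\begin{question}
Is every RC lattice of length $4$ SSP? More generally, is an RC lattice SSP if each of its vanishing intervals has bottom $0$ or top $e$?
\end{question}

\emph{Approximate inequalities.}
Given $F \subseteq L$, the family $L^k \setminus (L \setminus F)^k$ in $L^k$ shatters no element of $(L \setminus \Str(F))^k$, and its VC dimension is at most $k\,\ell(0,e)$. Taking $k$th roots shows that Conjecture~\ref{conj:main} would follow from Theorem~\ref{thm:quadratic} with right-hand side $2^{o(d)} |L \setminus F|$. A natural intermediate goal is to remove the square.

\begin{question}
Is there a function $C$ such that $|L \setminus \Str(F)| \leq C(d)\,|L \setminus F|$ for every family $F$ of VC dimension $d$ in every RC lattice $L$?
\end{question}

\end{document}
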